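# Strong-to-weak symmetry breaking in finite time for the exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the symmetric exclusion process on $\mathbb Z^d$, $d\ge3$, started from a deterministic configuration such as the Néel state, has a phase transition at a finite positive time. After this time its fidelity correlator has long-range order, so that the $U(1)$ symmetry associated with particle number is broken from strong to weak. At large times, adding a particle to the initial state is almost invisible in total variation. The proof adapts the method used by Garban and Spencer [GS22] on the Nishimori line, in which independent edge variables are averaged along unpredictable paths. An entropy estimate for a tagged particle allows us to uncover such variables in the exclusion dynamics.

## 1. Introduction

### 1.1. Context.

A mixed quantum state has a *strong* symmetry if all its components carry the same charge, and a *weak* one if it only commutes with the charge. The spontaneous breaking of the first down to the second [LJX23, LMZ+25] is detected by a *fidelity correlator*, and is invisible to ordinary correlation functions. For the group $U(1)$, it has been proposed as the mechanism behind hydrodynamics [HQZL25].

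Hauser et al. [HSH+26] ask when this breaking sets in under a local dynamics which conserves charge. They find that it does not occur at any finite time in one dimension, and predict a transition at a finite time in higher dimensions. The basic example with spins $1/2$ is the symmetric exclusion process. We prove that its transition exists in every dimension $d\ge3$. We do not treat the algebraic phase expected for $d=2$.

The closest rigorous result is due to Peres and Sly [PS14]. They displace the points of $\mathbb Z^d$, $d\geq3$, by independent Gaussian vectors. They show that the deletion of a point can be detected with certainty at small variance, but not at large variance. Their proof shifts the particles along a random path, and it needs the particles to move independently. We are not aware of a counterpart for the exclusion process. Total variation results for that process, such as cutoff on tori [Che26], concern times which diverge with the volume. Here the time is fixed and the volume is infinite.

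Let us recall the argument of [GS22], which builds on [Nis81] and on the work of Abbe et al. [AMM+18]. On the Nishimori line, the Gibbs measure is a Bayesian posterior, and suitable edge variables become independent after averaging over the disorder. Their normalized product along a path satisfies an exact identity. Averaging over the unpredictable paths of [BPP98] preserves this identity and makes the product concentrate.

In our setting the disorder is the final configuration, and the edge variables are integer currents. If the final configuration revealed only the divergence of independent currents, the argument would apply directly. It reveals much more, and the currents of the exclusion process are dependent. Our main task is to split the particles into *teams* which, conditionally on some side information, evolve independently and forget everything except their number of particles.

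The results are stated in the rest of this introduction. Section 2 contains the path argument. The estimate on a tagged particle is proved in Section 3. Section 4 deals with the critical time, small times and low dimensions, and Section 5 lists some questions.

### 1.2. The exclusion process and its fidelity correlator.

Each edge of $\mathbb Z^d$ rings at rate one, and a ring exchanges the labels at its endpoints. Let $\pi_{s,t}(z)$ be the position at time $t$ of the label which is at $z$ at time $s$.

**Definition 1.1 (exclusion process).** For $\eta\in\{0,1\}^{\mathbb Z^d}$, set $\eta_t(\pi_{0,t}(z))=\eta(z)$, and let $P_t^\eta$ be the law of $\eta_t$. We write $\eta\in\mathcal X_a$ if every cube of side $a$ contains both a particle and a hole of $\eta$.

Every non-constant periodic configuration belongs to some $\mathcal X_a$. We denote by $\eta^x$ the configuration flipped at $x$, and by $\eta^{xy}$ the one with the values at $x$ and $y$ exchanged.

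**Definition 1.2 (fidelity correlator).** For $x\ne y$, let $T_{xy}P$ be the measure obtained by restricting $P$ to $\{\zeta(x)=1,\zeta(y)=0\}$ and moving the particle from $x$ to $y$. Set
$$C_t(x,y):=\int\sqrt{dP_t^\eta\;d(T_{xy}P^\eta_t)}\,.$$

To make contact with the quantum definition, consider the Lindblad equation with jump operators $S^-_uS^+_v$, $u\sim v$, started from the basis state $|\eta\rangle$. Its solution $\rho_t$ is diagonal, with entries given by $P_t^\eta$. Hence the ordinary correlation of $O=S^-_xS^+_y$ vanishes, while $C_t(x,y)$ is the fidelity between $\rho_t$ and $O\rho_tO^*$. Strong-to-weak symmetry breaking means that this fidelity does not decay.

### 1.3. Main results.

**Theorem 1.3.** *Let $d\ge3$ and $\eta\in\mathcal X_a$. There exists $t_c=t_c(\eta)\in(0,\infty)$ such that*
$$\inf_{x\ne y}C_t(x,y)>0\quad\text{for }t>t_c,\qquad\qquad \inf_{x\ne y}C_t(x,y)=0\quad\text{for }0<t<t_c.$$
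*Moreover, in any dimension and for any $\eta$,*
$$C_t(x,y)\le 2\,(4d\sqrt t)^{\|x-y\|_1/2}.\tag{1.1}$$
*If $d\le2$, then $C_t(x,y)\to0$ as $\|x-y\|_1\to\infty$, for every $t$.*

The ordered phase comes from the following statement, in which $\|\cdot\|$ is the total variation norm, equal to $2$ for the difference of two singular probability measures.

**Theorem 1.4.** *Let $d\ge3$. For every $a$,*
$$\lim_{t\to\infty}\ \sup_{\eta\in\mathcal X_a}\ \sup_{x\in\mathbb Z^d}\ \big\|P^\eta_t-P_t^{\eta^x}\big\|=0 .$$

**Remark 1.** The observer in Theorem 1.4 knows $\eta$ and $x$, and sees the whole infinite configuration at time $t$. The extra particle is conserved, and it stays within distance of order $\sqrt t$ from $x$. It nevertheless cannot be detected.

**Remark 2.** Some assumption on $\eta$ is needed. With finitely many particles, the two laws are singular at all times.

## 2. Forgetting one particle

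Throughout, $|\cdot|$ is the sup norm and $B(z,r)$ is the corresponding ball. The constants $c,C$ depend only on $d$. A single label performs a simple random walk $X$, with kernel $h_s$. We use the standard estimates (see [LL10])
$$\mathbb P\Big(\sup_{\sigma\le s}|X_\sigma-X_0|\ge r\Big)\le Ce^{-c\min(r^2/s,\,r)},\qquad \|h_s(u,\cdot)-h_s(v,\cdot)\|\le \frac{C|u-v|}{\sqrt{1+s}},\tag{2.1}$$
and $h_s(u,v)\ge cs^{-d/2}$ for $s\ge1$ and $|u-v|\le\sqrt s$.

We begin with the source of independence.

**Lemma 2.1.** *Let $(G_g)_g$ be disjoint finite subsets of $\mathbb Z^d$. Condition on the set-valued trajectories $(\pi_{0,s}G_g)_{s}$ and on the trajectories of all the other labels. Then the rings on edges with both endpoints in the same set form a Poisson process of rate one on that region of space-time.*

*In particular, the restrictions of $\pi_{0,t}$ to the different $G_g$ are conditionally independent, and the conditional law of each depends only on the trajectory of its own set.*

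*Proof.* Take two independent families of Poisson clocks. Use the second on an edge when its endpoints currently lie in the same set, and the first otherwise. This choice is predictable, so the resulting rings are again independent Poisson processes of rate one. The trajectories on which we condition are functions of the first family alone. ∎

For large $t$, set
$$R:=4\sqrt t\log t,\qquad b:=\lceil\log^3t\rceil .$$
The next lemma says that a label forgets its starting point, even if we watch the unlabelled trajectory of a sparse set containing it. Its proof is postponed to Section 3.

**Lemma 2.2.** *Let $d\geq3$ and let $t$ be large. Let $G$ be a finite set which meets every cube of side $b$ contained in $B(0,R)$, and let $u,v\in G\cap B(0,R/2)$. Denote by $\mu_s^u$ the conditional law of $\pi_{0,s}(u)$ given $(\pi_{0,\sigma}G)_{\sigma\geq0}$. Then*
$$\mathbb E\Big[\Big(\|\mu^u_t-\mu^v_t\|-\frac{C|u-v|}{\sqrt t}\Big)_+\Big]\le t^{-c}.$$

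We also need two published results.

**Theorem 2.3 ([BPP98]).** *There exist $\vartheta>1/2$ and a process $(S_i)_{i\geq0}$ on $\mathbb Z$, with $S_0=0$ and steps $\pm1$, such that for all $i\ge0$, $k\ge1$ and $z\in\mathbb Z$,*
$$\mathbb P(S_{i+k}=z\mid S_0,\dots,S_i)\le Ck^{-\vartheta}.$$

**Theorem 2.4 ([LSS97, Theorem 1.3]).** *Consider a $\{0,1\}$-valued field on $\mathbb Z^d$ whose restrictions to sets at distance at least $2$ are independent. If each variable vanishes with probability at most $q$, with $q$ small, then the field dominates an i.i.d. field of density $1-Cq^{c}$.*

*Proof of Theorem 1.4.* We may assume $x=0$. Call the two initial configurations $\eta^+$ and $\eta^-$, with the origin occupied in $\eta^+$. We compare them at time $1+t$.

The parameters are chosen in the following order: an integer $M$ and $\delta\in(0,1)$, then a large $K$, and finally a large $t$. Put
$$w:=\lfloor\sqrt t/K\rfloor,\qquad n:=\lceil 10R/w\rceil=O(K\log t).$$

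**Step 1. Coins and teams.**

We use a coarse graph with vertices $g\in\mathbb Z^d$, where $g$ is located at the point $wg$. Its oriented *links* go from $g$ to $g+(1,\pm1,\pm1,0,\dots,0)$. Each vertex belongs to eight links.

Cut the original lattice into tiles $ak+\{0,\dots,a-1\}^d$, $k\in\mathbb Z^d$. We never use the tile $k=0$. Every other tile contains a hole, and an edge joining a particle to a hole, which are common to $\eta^+$ and $\eta^-$.

Give a tile with $k_1$ odd the type $(\frac{k_1-1}2,k_2,\dots,k_d)$ modulo $n$. Let $H_g$ consist of one hole from each tile of type $g$ modulo $n$ contained in $B(wg,2R)$. The sets $H_g$ are disjoint because $nw>4R$. Every cube of side $4an$ in $B(wg,2R)$ meets $H_g$.

For each link $e=(g,g')$, choose an ordered list of $w$ *candidate* edges in $wg+[0,w)^d$, each joining a particle to a hole. We take all candidates in distinct tiles with $k\in4\mathbb Z^d\setminus\{0\}$, which is possible for large $t$.

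During $[0,1]$, generate the rings from *potential rings* of rate two, each executed according to a fair bit. A candidate is *isolated* if it has exactly one potential ring in $[0,1]$ and no edge touching it has any. These events are independent and have probability at least $c$.

The first $M$ isolated candidates of $e$ are its *coins*. Let $\xi_{e,1},\dots,\xi_{e,M}$ be their bits, equal to $1$ when the ring is executed. If there are fewer than $M$ isolated candidates, then $e$ has no coins and the $\xi_{e,j}$ are auxiliary fair bits.

For a coin of $e=(g,g')$, assign the initially occupied endpoint to $g$ and the other endpoint to $g'$. At time $1$, its particle is on the side of $g'$ exactly when $\xi_{e,j}=1$. Thus
$$J_e:=\sum_{j=1}^M\xi_{e,j}$$
is a current through $e$.

Let $A_g$ be the set of endpoints assigned to $g$, together with $\pi_{0,1}(0)$ if $g=0$. Then $|A_g|\le m:=8M+1$. The *team* of $g$ is the set of sites
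$$G_g:=A_g\cup\pi_{0,1}(H_g).$$
The teams are disjoint. Since the coins are isolated, the teams do not depend on $\xi$. At time $1$, all particles of $G_g$ lie in $A_g$.

Let $\mathcal F$ contain the following information:

- all potential rings and bits in $[0,1]$, except for $\xi$;
- the set-valued trajectory of each team during $[1,1+t]$;
- the trajectory during $[1,1+t]$ of each label outside the teams.

The bits $\xi$ are i.i.d. and independent of $\mathcal F$. Given $\mathcal F$ and $\xi$, the teams evolve independently by Lemma 2.1. For $B\subset A_g$, let $\lambda_{g,B}$ be the conditional law of the set $\pi_{1,1+t}(B)$ given $\mathcal F$.

**Step 2. Most teams remember only their number of particles.**

Call $g$ *good* if the following three conditions hold.

1. Each of its eight links has coins.
2. No label starting in $H_g$, nor the label $0$ if $g=0$, moves by more than $\log^2t$ during $[0,1]$. The team stays in $B(wg,3R)$ during $[1,1+t]$.
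3. For every $k$, there is a probability measure $\nu_{g,k}$ such that
$$\lambda_{g,B}\ge(1-\delta)\,\nu_{g,k}\qquad\text{for all }B\subset A_g\text{ with }|B|=k.\tag{2.2}$$

This event is $\mathcal F$-measurable. Because of condition 2, it is also determined by the rings and bits in $B(wg,4R)$. We claim that, if $K$ is large enough in terms of $M$ and $\delta$, then for large $t$,
$$\mathbb P(g\text{ is not good})\le t^{-c}.\tag{2.3}$$

Condition 1 fails with probability at most $Ce^{-cw}$. By (2.1), condition 2 fails with probability at most $CR^de^{-c\log^2t}$.

Now fix a history up to time $1$ which satisfies condition 1 and the first half of condition 2. Then $\pi_{0,1}(H_g)$ meets every cube of side $b$ in $B(wg,R)$, and $A_g\subset B(wg,3w)$.

Suppose that $B'\subset A_g$ is obtained from $B$ by replacing a point $u$ with a point $v$. Reveal in addition the individual trajectories of the labels in $A_g\setminus\{u,v\}$. The final position of $B\setminus\{u\}$ is then known. By Lemma 2.1, the labels $u$ and $v$ have the laws $\mu_t^u,\mu_t^v$ associated with the set $\pi_{0,1}(H_g)\cup\{u,v\}$. Averaging over the additional information and applying Lemma 2.2, we get
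$$\|\lambda_{g,B}-\lambda_{g,B'}\|\le \frac CK+Z_{u,v},\qquad Z_{u,v}\geq0,\quad \mathbb E Z_{u,v}\le t^{-c}.$$

Two subsets of $A_g$ of the same size are connected by at most $m$ such replacements. Hence the minimum of the measures $\lambda_{g,B}$ over $|B|=k$ has mass at least
$$1-m2^m\Big(\frac CK+\max_{u,v}Z_{u,v}\Big).$$
Choose $K$ with $m2^mC/K\le\delta/2$, and let $\nu_{g,k}$ be the normalized minimum. Markov's inequality gives (2.3), with a smaller $c$.

Next, partition the coarse graph into cubic *blocks* of side $n$. A block is good if all its vertices are. Since $nw\ge10R$, Theorem 2.4 applies to the blocks, with $q=n^dt^{-c}$. We obtain i.i.d. Bernoulli variables $\theta_{\mathsf b}$, indexed by blocks, such that
$$\theta_{\mathsf b}\le\mathbf 1_{\{\mathsf b\text{ good}\}},\qquad\mathbb P(\theta_{\mathsf b}=0)=\varepsilon:=t^{-c'},$$
for some $c'=c'(d)>0$. They are built from the good events and independent randomness. We add them to $\mathcal F$.

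Finally, let $D_g$ be i.i.d. Bernoulli variables of mean $1-\delta$, independent of $(\mathcal F,\xi)$. We generate a configuration $\zeta^\pm$ with law $P_{1+t}^{\eta^\pm}$ as follows. Outside the teams, it is determined by $\mathcal F$. Within the teams, we sample independently. If $B$ is the occupied subset of $G_g$ at time $1$, its final position is drawn

- from $\nu_{g,|B|}$, if $g$ is good and $D_g=1$;
- from $\delta^{-1}\big(\lambda_{g,B}-(1-\delta)\nu_{g,|B|}\big)$, if $g$ is good and $D_g=0$;
- from $\lambda_{g,B}$, if $g$ is not good.

The same independent variables $\theta,D,\xi$ serve for both initial configurations. They play the role of the independent edge variables on the Nishimori line.

**Step 3. An exact identity along one path.**

Let $F$ be a function of finitely many sites, with $|F|\le1$. Let $\gamma=(\gamma_0=0,\gamma_1,\dots,\gamma_N)$ be an oriented path in the coarse graph. We take $N$ so large that $B(w\gamma_N,3R)$ avoids the support of $F$, for every such path. Define
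$$W_\gamma:=\prod_{\mathsf b\text{ visited by }\gamma}\frac{\theta_{\mathsf b}}{1-\varepsilon}\ \prod_{i=0}^N\frac{D_{\gamma_i}}{1-\delta},$$
$$Y^+_\gamma:=W_\gamma\prod_{e\in\gamma}\frac{2J_e}M,\qquad Y^-_\gamma:=W_\gamma\prod_{e\in\gamma}\frac{2(M-J_e)}M .$$
Both $Y^+_\gamma$ and $Y_\gamma^-$ have mean one. We claim that
$$\mathbb E\big[Y^+_\gamma F(\zeta^+)\big]=\mathbb E\big[Y^-_\gamma F(\zeta^-)\big].\tag{2.4}$$

Weighting by $W_\gamma$ forces every vertex of $\gamma$ to be good and to have $D_g=1$. Weighting by $2J_e/M$ amounts to choosing a uniform coin of $e$ and setting its bit to $1$. Weighting by $2(M-J_e)/M$ sets that bit to $0$.

Couple the two weighted measures by using the same $\mathcal F$, the same $D$, the same chosen coins and the same remaining bits. We compare the teams at time $1$.

- Teams off the path have the same occupied sites in the two systems.
- For $0<i<N$, the team $\gamma_i$ receives the particle of the incoming chosen coin in the first system, and that of the outgoing chosen coin in the second.
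- The team $\gamma_0$ has the particle from the origin in the first system, and that of the outgoing chosen coin in the second.

So each team $\gamma_i$ with $i<N$ has the same number $k$ of particles in both systems, and its final state has law $\nu_{\gamma_i,k}$ in both. The final configurations can therefore be made equal outside the last team. That team lies in $B(w\gamma_N,3R)$, which proves (2.4).

**Step 4. Averaging over unpredictable paths.**

Let $\gamma_i=(i,S_i,\tilde S_i,0,\dots,0)$, where $S,\tilde S$ are independent copies of the process in Theorem 2.3. Write $\mathbf E$ for the average over paths, and set
$$\mathbf R^\pm:=\mathbf E\big[Y^\pm_\gamma\big].$$
Averaging (2.4) and using $\mathbb E\mathbf R^\pm=1$, we find
$$\big|\mathbb EF(\zeta^+)-\mathbb EF(\zeta^-)\big|\le\sum_\pm\mathbb E|\mathbf R^\pm-1|\le\sum_\pm\big(\mathbb E(\mathbf R^\pm)^2-1\big)^{1/2}.\tag{2.5}$$

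Let $\gamma'$ be an independent copy of $\gamma$. By independence, $\mathbb E[Y_\gamma^\pm Y_{\gamma'}^\pm]$ is a product with a factor $(1-\varepsilon)^{-1}$ for each common block, $(1-\delta)^{-1}$ for each common vertex, and $1+1/M$ for each common link.

A common vertex is visited at the same index by both paths. If $\gamma_i$ lies in a block visited by $\gamma'$, then $|\gamma_i-\gamma_i'|\le2n$. Put $\alpha:=(1+1/M)/(1-\delta)-1$, and assume $\alpha\le1$ and $\varepsilon\le1/2$. Then
$$\mathbb E\big[Y_\gamma^\pm Y_{\gamma'}^\pm\big]\le\prod_{i=0}^N(1+V_i),\qquad V_i:=\alpha\mathbf 1_{\{\gamma_i=\gamma'_i\}}+4\varepsilon\mathbf 1_{\{|\gamma_i-\gamma_i'|\le2n\}}.$$

Since $2\vartheta>1$, Theorem 2.3 gives, for every $j$,
$$\sum_{i>j}\mathbf E\big[V_i\mid\gamma',\gamma_0,\dots,\gamma_j\big]\le\beta:=C(\alpha+\varepsilon n^2).$$
Also $V_0\le\beta$. Expand the product over $i\geq1$ and condition successively. The terms containing $k$ factors $V_i$ contribute at most $\beta^k$. Thus, if $\beta<1$,
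$$\mathbb E(\mathbf R^\pm)^2\le\frac{1+\beta}{1-\beta},$$
uniformly in $N$.

The choice of $M$ and $\delta$ makes $\alpha$ as small as we wish. Once they and $K$ are fixed, $\varepsilon n^2\to0$ as $t\to\infty$. All estimates are uniform over $\mathcal X_a$. Taking the supremum over $F$ in (2.5) concludes the proof. ∎

## 3. A tagged particle in a sparse team

We now prove Lemma 2.2. Steps 1 and 2 show that the conditional law is almost flat at scales slightly below $\sqrt t$. This use of entropy is inspired by [BDKY15]. Step 3 shows that, at those scales, the conditional law is close to its mean. We write $A\lesssim A'$ for $A\le(\log t)^CA'$.

Let $G_s=\pi_{0,s}G$, and let $\mu$ stand for either $\mu^u$ or $\mu^v$. Lemma 2.1 describes its evolution. When a site of $G_s$ jumps, it carries its mass with it. Between jumps,
$$\partial_s\mu_s(z)=\sum_{z'\sim z,\ z'\in G_s}\big(\mu_s(z')-\mu_s(z)\big).\tag{3.1}$$
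In particular, $\mu_s$ depends only on the trajectory up to time $s$, and it evolves by doubly stochastic kernels. Consequently its entropy $\mathcal H(\mu_s)$ is non-decreasing, while $\max\mu_s$ and $\|\mu_s^u-\mu_s^v\|$ are non-increasing.

Fix $\kappa\in(0,1/8]$ and $\tau\in[\sqrt t,t]$. Partition $\mathbb Z^d$ into cubes $Q$ of side $L:=\lfloor\tau^{1/2-\kappa}\rfloor$. Let $\bar\mu_s$ be obtained by averaging $\mu_s$ over each set $G_s\cap Q$. We first find a deterministic $s\in[\tau/2,\tau]$ such that, for both starting points,
$$\mathbb E\|\mu_s-\bar\mu_s\|\lesssim\tau^{-\kappa},\qquad\mathbb E\max\mu_s\lesssim\tau^{-\kappa}.\tag{3.2}$$

**Step 1. A time window with little entropy production.**

By concavity, $\mathbb E\mathcal H(\mu_\tau)$ is at most the entropy of $h_\tau(0,\cdot)$, which is at most $C\log t$. Put $T=3L^2$. The interval $[\tau/2,\tau]$ contains at least $c\tau^{2\kappa}$ disjoint windows of length $T$. One of them, say $[s,s+T]$, satisfies for both starting points
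$$\mathbb E\Delta\lesssim\tau^{-2\kappa},\qquad\text{where }\Delta:=\mathcal H(\mu_{s+T})-\mathcal H(\mu_s).$$

Set $f_\sigma=\sqrt{\mu_\sigma}$. For $\sigma\in[s,s+T]$, let $p(i,z)$ be the conditional probability that $\pi_{s,\sigma}(i)=z$. Both $p(i,z)\mu_s(i)$ and $p(i,z)\mu_\sigma(z)$ are probability measures on pairs $(i,z)$. Their relative entropy equals $\mathcal H(\mu_\sigma)-\mathcal H(\mu_s)$, and it dominates their squared Hellinger distance. Hence
$$\mathbb E\sum_{i\in G_s}\big(f_s(i)-f_\sigma(\pi_{s,\sigma}i)\big)^2\le\mathbb E\Delta.\tag{3.3}$$
Differentiating the entropy with (3.1), and using $(A-A')\log(A/A')\ge4(\sqrt A-\sqrt{A'})^2$, we also have
$$\int_s^{s+T}\sum_{\text{edges }zz'\subset G_\sigma}\big(f_\sigma(z)-f_\sigma(z')\big)^2d\sigma\le\Delta/4.\tag{3.4}$$

Suppose that the labels from $i,j\in G_s$ occupy neighbouring sites $z,z'$ at time $\sigma$. Then
$$\tfrac13\big(f_s(i)-f_s(j)\big)^2\le\big(f_s(i)-f_\sigma(z)\big)^2+\big(f_\sigma(z)-f_\sigma(z')\big)^2+\big(f_\sigma(z')-f_s(j)\big)^2.$$
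A label has at most $2d$ neighbours. Let $I_{ij}$ be the total time in the window during which the two labels are adjacent. Summing over pairs and integrating, (3.3) and (3.4) give
$$\mathbb E\sum_{i,j\in G_s}I_{ij}\big(f_s(i)-f_s(j)\big)^2\le CT\,\mathbb E\Delta .$$

For given sites $i,j$, the variable $I_{ij}$ is independent of the past before $s$. If $i\ne j$ lie in the same cube, then $\mathbb EI_{ij}\ge cL^{2-d}$. Indeed, until the labels become adjacent, their difference is a random walk with kernel $h_{2\sigma}$. Such a walk reaches the origin, and hence a neighbour of the origin, by time $2L^2$ with probability at least
$$\frac{\int_{L^2}^{2L^2}h_{2\sigma}(i,j)\,d\sigma}{\int_0^\infty h_{2\sigma}(0,0)\,d\sigma}\ge cL^{2-d}.$$
Once adjacent, the labels stay in place for one unit of time with probability at least $e^{-4d}$. We conclude that
$$\mathbb E\sum_Q\ \sum_{i,j\in G_s\cap Q}\big(f_s(i)-f_s(j)\big)^2\lesssim L^d\tau^{-2\kappa}.\tag{3.5}$$

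**Step 2. Proof of (3.2).**

Call a cube *near* if it comes within distance $\sqrt\tau\log t$ of $u$ or $v$. The number of near cubes is $\lesssim\tau^{d\kappa}$. By (2.1), the expected $\mu_s$-mass of all other cubes is at most $Ce^{-c\log^2t}$.

Let $N_Q=|G_s\cap Q|$. If $z$ belongs to a near cube, then $B(z,\sqrt s)\subset B(0,R)$. This ball therefore contains at least $c(\sqrt s/b)^d$ points of $G$, and so
$$\mathbb EN_Q=\sum_{z\in Q}\sum_{i\in G}h_s(z,i)\ge c(L/b)^d.$$
Occupation variables of the exclusion process started from a deterministic configuration are negatively correlated [Lig85, Section VIII.1]. Thus $\operatorname{Var}N_Q\le\mathbb EN_Q$. By Chebyshev's inequality, all near cubes satisfy $N_Q\ge c(L/b)^d/2$, outside an event of probability $\lesssim\tau^{d\kappa}L^{-d}\lesssim\tau^{-\kappa}$.

In each cube, writing $\mu_s(i)-\mu_s(j)=(f_s(i)-f_s(j))(f_s(i)+f_s(j))$ and using Cauchy–Schwarz gives
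$$\sum_{i\in G_s\cap Q}|\mu_s(i)-\bar\mu_s(i)|\le2\Big(\frac{\mu_s(Q)}{N_Q}\sum_{i,j\in G_s\cap Q}\big(f_s(i)-f_s(j)\big)^2\Big)^{1/2}.$$
Sum over near cubes, apply Cauchy–Schwarz again, and use (3.5). This proves the first bound in (3.2). The second follows from it, because $\bar\mu_s\le1/N_Q$ on $Q$.

**Step 3. The masses of the cubes concentrate.**

Apply (3.2) first with $\tau=\sqrt t$ and $\kappa=1/8$. Since $\max\mu_\sigma$ is non-increasing,
$$\mathbb E\sum_z\mu_\sigma(z)^2\lesssim t^{-1/16}\qquad\text{for all }\sigma\ge\sqrt t.\tag{3.6}$$
Apply it again with $\tau=t$ and $\kappa=1/(32d)$. From now on, the time $s\in[t/2,t]$ and the cubes are those of this second application. The number of near cubes is $\lesssim t^{1/32}$.

For each $Q$, the process
$$\sigma\longmapsto\sum_z\mu^u_\sigma(z)\,h_{s-\sigma}(z,Q)=\mathbb P\big(\pi_{0,s}(u)\in Q\mid (G_r)_{r\le\sigma}\big)$$
is a martingale going from $h_s(u,Q)$ to $\mu^u_s(Q)$. It is absolutely continuous between the jumps of $G_\sigma$. A jump from $z$ to $z'$ occurs at rate one, and changes it by $\mu^u_\sigma(z)\big(h_{s-\sigma}(z',Q)-h_{s-\sigma}(z,Q)\big)$. By (2.1),
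$$\sum_Q\big(h_{s-\sigma}(z',Q)-h_{s-\sigma}(z,Q)\big)^2\le\frac C{1+s-\sigma}.$$
Together with (3.6), this yields
$$\sum_Q\operatorname{Var}\mu_s^u(Q)\le C\int_0^s\frac{\mathbb E\sum_z\mu^u_\sigma(z)^2}{1+s-\sigma}\,d\sigma\lesssim t^{-1/2}+t^{-1/16}.$$
Cauchy–Schwarz over the near cubes now gives
$$\mathbb E\sum_Q\big|\mu_s^u(Q)-h_s(u,Q)\big|\lesssim t^{-1/64},\tag{3.7}$$
and the same holds for $v$. Finally,
$$\|\mu^u_t-\mu^v_t\|\le\|h_s(u,\cdot)-h_s(v,\cdot)\|+\sum_{y\in\{u,v\}}\Big(\|\mu^y_s-\bar\mu^y_s\|+\sum_Q\big|\mu_s^y(Q)-h_s(y,Q)\big|\Big).$$
The first term is at most $C|u-v|/\sqrt t$. By (3.2) and (3.7), the remaining terms have expectation at most $t^{-1/(64d)}$ for large $t$. This proves Lemma 2.2. ∎

## 4. The critical time

For measures $P,P'$ of mass at most one, let $\operatorname{ov}(P,P')$ be the mass of their minimum. It is subadditive in each argument, and
$$\operatorname{ov}(P,P')\le\int\sqrt{dP\,dP'}\le\sqrt{2\operatorname{ov}(P,P')}.\tag{4.1}$$
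We write $P\le P'+[\epsilon]$ if $P$ is at most $P'$ plus a positive measure of mass at most $\epsilon$. Permutations of sites act on configurations and on measures, and $\tau_{xy}$ denotes a transposition.

**Lemma 4.1.** *Given $t,\epsilon>0$ and $k$, there is $\Gamma\in[1,\infty)$ such that $\sigma P_t^\eta\le\Gamma P_t^\eta+[\epsilon]$ for every $\eta$ and every product $\sigma$ of at most $k$ nearest-neighbour transpositions.*

*Proof.* Let $e_1,\dots,e_j$ be the edges of these transpositions, in order. At most $4dk$ edges share an endpoint with one of them. Choose $r\le t$ with $4dkr\le\epsilon$.

Let $E_0$ be the event that none of these edges rings in $[t-r,t]$. Let $E_1$ be the event that their rings in this interval are exactly $e_1,\dots,e_j$, in this order. Then $\mathbb P(E_0)\ge1-\epsilon$ and $\mathbb P(E_1)\ge e^{-\epsilon}r^j/j!$. The law of $\eta_t$ given $E_1$ is the image under $\sigma$ of its law given $E_0$, and the lemma follows. ∎

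The next proposition relates moving a particle at time $t$ to moving one at time $0$. Define
$$q(t):=\inf\big\{\operatorname{ov}\big(P_t^\eta,P_t^{\eta^{xy}}\big):\ \eta(x)=1,\ \eta(y)=0\big\}.$$

**Proposition 4.2.** *Let $\eta\in\mathcal X_a$ and $t>0$. Then $\inf_{x\ne y}C_t(x,y)>0$ if and only if $q(t)>0$.*

*Proof.* Write $P=P_t^\eta$. By (4.1), we may replace $C_t(x,y)$ with $\operatorname{ov}(P,T_{xy}P)$.

Assume that $q=q(t)>0$, and fix $x\ne y$. Choose a particle $x_0$ and a hole $y_0$ of $\eta$ within distance $a$ of $x$ and $y$ respectively. Run the processes from $\eta$ and $\eta^{x_0y_0}$ with the same rings. At time $t$, they differ by moving one particle from $\pi_{0,t}(x_0)$ to $\pi_{0,t}(y_0)$. Hence, for some $r$ independent of $x,y$,
$$P_t^{\eta^{x_0y_0}}\le\sum_{\substack{x'\in B(x,r),\ y'\in B(y,r)\\ x'\neq y'}}T_{x'y'}P+[q/2].$$
One of these pairs satisfies $\operatorname{ov}(P,T_{x'y'}P)\ge q_1:=q/(2(2r+1)^{2d})$.

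There is a permutation $\sigma$ sending $(x',y')$ to $(x,y)$ which is a product of at most $Cr$ nearest-neighbour transpositions. It satisfies $\sigma T_{x'y'}P=T_{xy}\sigma P$. By Lemma 4.1 with $\epsilon=q_1/4$,
$$q_1\le\operatorname{ov}(\sigma P,T_{xy}\sigma P)\le\Gamma\operatorname{ov}(P,T_{xy}P)+q_1/2.$$
This lower bound is uniform in $x,y$.

Conversely, assume that $\operatorname{ov}(P,T_{xy}P)\ge q_2>0$ for all $x\ne y$. Let $\eta(x)=1$ and $\eta(y)=0$. Run the process $\eta'_t$ from $\eta^{xy}$ with the same rings as $\eta_t$, and put $x'=\pi_{0,t}(x)$, $y'=\pi_{0,t}(y)$. On the event $\{\eta_t(x)=1,\eta_t(y)=0\}$, we have $(\eta_t)^{xy}=\tau_{xx'}\tau_{yy'}\eta_t'$.

Outside an event of probability $q_2/4$, the points $x',y'$ are within a fixed distance of $x,y$. Summing over their possible values and using Lemma 4.1, we get
$$T_{xy}P\le\Gamma'P_t^{\eta^{xy}}+[q_2/2],$$
with $\Gamma'\geq1$ independent of $x,y$. Thus $q(t)\ge q_2/(2\Gamma')$. ∎

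*Proof of Theorem 1.3.*

**Step 1. Small times.** We use a Peierls argument of the kind familiar from error correction [DKLP02]. Write $P=P_t^\eta$. Two copies of the process can be coupled so that, with probability at least $\operatorname{ov}(P,T_{xy}P)$, their final configurations differ by moving one particle from $x$ to $y$.

Let $\omega^1,\omega^2$ be the sets of edges which ring before time $t$ in the two copies. Each is a Bernoulli percolation of parameter at most $t$. In a finite component of $\omega^1\cup\omega^2$, both copies conserve the number of particles. On the event above, the component of $x$ must therefore be infinite or contain $y$.

In either case it contains a self-avoiding path from $x$ of length $\ell=\|x-y\|_1$. At least half of the edges of this path lie in the same $\omega^i$. For $t\le1$, a union bound gives
$$\operatorname{ov}(P,T_{xy}P)\le2(2d)^\ell\,2^\ell\, t^{\ell/2}.$$
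With (4.1), this proves (1.1), which is trivial for $t>1$.

**Step 2. The transition for $d\ge3$.** The function $q$ is non-decreasing, since a Markov kernel can only increase overlaps. If $\eta\in\mathcal X_a$, then $\eta^x\in\mathcal X_{2a}$. Two applications of Theorem 1.4 therefore show that $q(t)\to1$ as $t\to\infty$.

By (1.1) and Proposition 4.2, $q(t)=0$ for $0<t<(4d)^{-2}$. Hence $t_c:=\inf\{t>0:q(t)>0\}$ belongs to $(0,\infty)$. Proposition 4.2 gives the stated dichotomy.

**Step 3. Dimensions one and two.** Here we use linear statistics, as in [HS13, GP17]. Let $\varphi$ be finitely supported, with $\varphi(x)=1$ and $\varphi(y)=0$. Set
$$\Phi(\zeta)=\sum_z\varphi(z)\zeta(z),\qquad\mathcal E(\varphi)=\sum_{\text{edges }zz'}\big(\varphi(z)-\varphi(z')\big)^2.$$
The martingale $\sum_z(h_{t-s}\varphi)(z)\eta_s(z)$ shows that
$$\operatorname{Var}\Phi(\eta_t)\le\int_0^t\mathcal E(h_{t-s}\varphi)\,ds\le t\,\mathcal E(\varphi).$$
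Moving a particle from $x$ to $y$ lowers $\Phi$ by one. Chebyshev's inequality then gives $\operatorname{ov}(P,T_{xy}P)\le8t\,\mathcal E(\varphi)$. For $d\le2$, recurrence implies that the infimum of $\mathcal E(\varphi)$ tends to zero as $\|x-y\|_1\to\infty$. We conclude with (4.1). ∎

## 5. Concluding remarks

**Remark 3 (loss of rigidity).** The measure $P_t^{\eta^x}$ is dominated by the sum over $z$ of the images of $P_t^\eta$ under the flip at $z$. For large $t$, Theorem 1.4 thus gives a site $z$ such that $\eta_t(z)$ is not almost surely determined by the other sites. In the language of [GP17], the exclusion process in $d\ge3$ ceases to be number rigid in finite time.

**Remark 4.** As in [GS22], neither reflection positivity nor translation invariance of the state is used. Our bound on $t_c$ is uniform over $\mathcal X_a$ but very large, and the proof says nothing about $t=t_c$.

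**Question 1.** For $d=2$ and large $t$, does $C_t(x,y)$ decay like a power of the distance?

**Question 2.** Does Theorem 1.4 hold for the asymmetric exclusion process, or for Kawasaki dynamics at high temperature? Lemma 2.1 has no direct analogue for these models.

**Question 3.** Apply the random exchanges to a product of spin singlets. Is the $SU(2)$ symmetry broken from strong to weak in finite time?
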